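\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{Rank}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
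\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{notat}{Notation}
\theoremstyle{remark}
\newtheorem{oss}{\textbf{Remark}}

\begin{document}

\title{Serre's Bound for Polynomial Covers in Six Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f\in\Z[T]$ and $F\in\Z[X_{1},\dots,X_{n}]$ have degree at least $2$, and suppose that the leading form of $F$ is nonsingular. For $n\geq 6$ we prove that $F(\x)$ is a value of $f$ for only $O(B^{n-1}(\log B)^{2})$ integer points $\x\in[-B,B]^{n}$, whatever the two degrees are. This is the bound suggested by Serre's conjecture on thin sets. For $n\geq 7$ and $\deg F\geq 3$ we save a further power of $B$. The main new ingredient is an estimate, sharp on average, for shifted correlations of trace functions evaluated at a polynomial of Deligne type.
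\end{abstract}

\section{Introduction}
A sieve turns the problem of counting integer points in a thin set into a problem about sums over finite fields. For $f\in\Z[T]$ of degree $d\geq 2$ and $F\in\Z[X_{1},\dots,X_{n}]$ of degree $e\geq 2$, put
\[
N(f,F,B):=|\{\x\in\Z^{n}\cap[-B,B]^{n}:F(\x)\in f(\Z)\}|.
\]
When $F$ is a nonsingular form, Bonolis \cite{Bon} proved with his polynomial sieve that
\begin{equation}\label{eq:bon}
N(f,F,B)\ll B^{n-1+\frac{1}{n+1}}(\log B)^{\frac{n}{n+1}},
\end{equation}
and he noted that the bound to be expected from Serre's conjecture \cite[Chapter 13]{Ser} is $B^{n-1}(\log B)^{O(1)}$. We prove the expected bound in six or more variables. The proof has two parts:
\begin{itemize}
\item[$(i)$] a polynomial sieve with composite moduli, followed by one step of the $q$-analogue of van der Corput's method, on the model of Heath-Brown and Pierce \cite{HP};
\item[$(ii)$] a new estimate for the complete sums that this step produces.
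\end{itemize}
Write $F_{e}$ for the leading form of $F$ and let $r(F):=n-\dim\{\x\in\mathbb{C}^{n}:\nabla F_{e}(\x)=0\}$. Thus $r(F)=n$ exactly when $F_{e}$ is nonsingular.

\begin{thm}\label{thm:main}
Let $f\in\Z[T]$ have degree $d\geq 2$, let $F\in\Z[X_{1},\dots,X_{n}]$ have degree $e\geq 2$, and assume that $r:=r(F)\geq 6$. Then for $B\geq 2$
\[
N(f,F,B)\ll_{f,F}B^{n-1}(\log B)^{2}.
\]
If $e\geq 3$, we have more precisely
\[
N(f,F,B)\ll_{f,F}B^{\,n-\frac{3r}{2r+6}}(\log B)^{2}.
\]
Both bounds remain true when $f(\Z)$ is replaced by any thin subset of $\Z$.
\end{thm}

\begin{oss}
The closest earlier result is due to Heath-Brown and Pierce \cite[Theorem 1]{HP}. For $f=T^{d}$, $e\geq3$ and $r=n\geq 8$ they save the exponent $3n/(2n+10)$, so they reach $B^{n-1}$ in ten variables. For general $f$ and homogeneous $F$, Diao and Wurzinger \cite[Theorem 1.2]{DW} obtain $B^{n-1+\varepsilon}$ when
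\[
r\geq\Big(\frac{1}{e}+\frac{1}{2d}\Big)(2^{e+1}-4).
\]
This condition grows exponentially with $e$ and is stronger than ours for every $e\geq 4$. The determinant method of Buggenhout, Cluckers, Salberger, Santens and Vermeulen \cite{BCSSV} gives the exponent $n-1$ when $d\geq 4$ and $d\mid e$, but not for $d=2,3$. The exponent in \eqref{eq:bon} was extended to more general covers in \cite{BP,BPW}, and \cite{BPWs} is a survey. A proof of Vojta's conjecture, which offers another approach to such problems, has been announced in \cite{OAI}; we make no use of it.
\end{oss}

\begin{oss}
The exponent $n-1$ is attained by $f=T^{2}$ and $F=X_{1}^{2}+\dots+X_{n}^{2}$. We do not reach it for $2\leq r\leq 5$. For $r=5$ the method saves $B^{10/11}$, against $B^{5/6}$ in \eqref{eq:bon}; see Remark \ref{oss:five}.
\end{oss}

We illustrate the estimate in $(ii)$ by a special case. Put $\psi_{q}(z):=\exp(2\pi iz/q)$. A polynomial of degree $e$ over $\Fp$ is of \emph{Deligne type} if $p\nmid e$ and its leading form is nonsingular.

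\begin{thm}\label{thm:ex1}
Let $n,e\geq 3$ and let $F\in\Fp[X_{1},\dots,X_{n}]$ be of Deligne type and degree $e$. For any nontrivial multiplicative character $\chi$ modulo $p$,
\[
\frac{1}{p^{2n}}\sum_{\s,\kk\in\Fp^{n}}\Big|\sum_{\x\in\Fp^{n}}\chi(F(\x+\s))\overline{\chi}(F(\x))\psi_{p}(\kk\cdot\x)\Big|^{4}\ll_{n,e}p^{2n}.
\]
\end{thm}

\begin{oss}
The term $\s=\kk=0$ alone shows that this is optimal. The general statement, Theorem \ref{thm:complete}, allows a large class of trace functions in place of $\chi$, including hyper-Kloosterman sums. It also allows $\s$ and $\kk$ to run over small boxes, and this gives bounds of Weyl strength for incomplete sums, such as the next one.
\end{oss}

\begin{thm}\label{thm:ex2}
Let $n,e\geq3$, let $q$ be a product of three distinct primes in an interval $[P,2P]$, and let $F\in\Z[X_{1},\dots,X_{n}]$ be of Deligne type and degree $e$ modulo each of them. If $\chi$ is a primitive character modulo $q$, $W\in C_{c}^{\infty}(\mathbb{R}^{n})$ and $1\leq B\leq q^{1/2}$, then
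\[
\sum_{\x\in\Z^{n}}W(\x/B)\chi(F(\x))\ll_{n,e,W}\big(B^{1/2}q^{1/6}\big)^{n}.
\]
\end{thm}

\subsubsection*{Organization of the paper}
Section \ref{sec:sieve} contains the sieve. The general forms of Theorems \ref{thm:ex1} and \ref{thm:ex2} are stated in Section \ref{sec:sums} and proved in Section \ref{sec:proofs}. Theorem \ref{thm:main} is deduced in Section \ref{sec:main}.

\section{The polynomial sieve with composite moduli}\label{sec:sieve}

\subsubsection*{Detecting a thin set modulo $p$}
For each prime $p$ we fix a prime $\ell\neq p$ and identify $\overline{\Q}_{\ell}$ with $\mathbb{C}$. For a middle-extension sheaf $\cF$ on $\A^{1}_{\Fp}$, we write $t_{\cF}$ for its trace function. Its conductor $c(\cF)$ is the sum of its rank, the number of its singular points and its Swan conductors.

\begin{defn}\label{def:adm}
A middle-extension sheaf $\cF$ on $\A^{1}_{\Fp}$ is \emph{admissible} if it is pure of weight $0$, geometrically irreducible and geometrically nontrivial, and all its breaks at $\infty$ are less than $1$. Its \emph{balanced trace function} is
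\[
\tau_{\cF}:=t_{\cF}-\mu_{\cF},\qquad\mu_{\cF}:=\frac{1}{p}\sum_{y\in\Fp}t_{\cF}(y).
\]
\end{defn}

By \cite{Del80} we have $\tau_{\cF}\ll 1$ and $\mu_{\cF}\ll p^{-1/2}$, with constants depending on $c(\cF)$. The dual of an admissible sheaf is admissible, and its balanced trace function is $\overline{\tau}_{\cF}$ (see \cite[Lemma 1.8.1]{Kat05}). Nontrivial Kummer sheaves are admissible, and so are the Kloosterman sheaves of rank at least $2$.

Let $g\in\Z[T,Y]$ be absolutely irreducible with $\deg_{T}g\geq 2$, and set
\[
\Omega_{g}:=\{y\in\Z:g(t,y)=0\text{ for some }t\in\Q\}.
\]
Every thin subset of $\Z$ is contained in the union of a finite set and finitely many sets $\Omega_{g}$ \cite[\S9.1]{Ser}. For $f(\Z)$ one takes $g=f(T)-Y$. Let $\Delta\in\Z[Y]\setminus\{0\}$ be the product of the leading coefficient and the discriminant of $g$ with respect to $T$. The next lemma plays the role that \cite[Proposition 6.7]{FKM14} has in \cite{Bon}.

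\begin{lem}\label{lem:detect}
There is a set of primes $\Pi_{g}$ of positive natural density, and for each $p\in\Pi_{g}$ a function $\kappa_{p}:\Fp\to\mathbb{C}$, such that:
\begin{itemize}
\item[$(i)$] $\kappa_{p}$ is a linear combination, with coefficients $O_{g}(1)$, of $O_{g}(1)$ balanced trace functions of admissible sheaves of conductor $O_{g}(1)$;
\item[$(ii)$] $\operatorname{Re}\kappa_{p}(y)\geq 1/2$ whenever $y\in\Omega_{g}$ and $p\nmid\Delta(y)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $E$ be the splitting field of $g$ over $\Q(Y)$, let $E_{0}$ be the algebraic closure of $\Q$ in $E$, and put $G:=\Gal(E/E_{0}(Y))$. Since $g$ is absolutely irreducible, $G$ permutes its roots transitively. By Jordan's theorem the set $G_{0}$ of elements of $G$ that fix no root is not empty. The class function $\phi:=1-\frac{|G|}{|G_{0}|}1_{G_{0}}$ has mean zero, so
\[
\phi=\sum_{\rho\neq 1}c_{\rho}\operatorname{Tr}\rho,
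\]
where $\rho$ runs over the nontrivial irreducible representations of $G$.

Let $\Pi_{g}$ consist of the sufficiently large primes that split completely in $E_{0}$. For $p\in\Pi_{g}$, reduction at a prime above $p$ gives a geometrically connected \'etale Galois cover of $\A^{1}_{\Fp}\setminus V(\Delta)$ with group $G$. It is tame because $p\nmid|G|$. Each $\rho\neq1$ therefore defines an admissible sheaf $\cF_{\rho}$ of conductor $O_{g}(1)$, and we put $\kappa_{p}:=\sum_{\rho\neq1}c_{\rho}\tau_{\cF_{\rho}}$.

If $y\in\Omega_{g}$ and $p\nmid\Delta(y)$, then $g(T,y)$ has a simple root in $\Fp$, so the Frobenius class at $y$ lies outside $G_{0}$. Hence $\kappa_{p}(y)=1+O_{g}(p^{-1/2})$.
\end{proof}

\subsubsection*{The sieve inequality}
Sieving by products of two primes, in order to factor the modulus later, goes back to Pierce \cite{Pie}; see also \cite[Lemma 1]{HP}.

\begin{lem}\label{lem:sieve}
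There is $\eta=\eta(g)>0$ with the following property. Let $\cU,\cV\subset\Pi_{g}$ be finite and nonempty. Let $\Omega^{*}$ be the set of $y\in\Omega_{g}$ such that $\Delta(y)$ is divisible by at most $\eta|\cU|$ primes of $\cU$ and by at most $\eta|\cV|$ primes of $\cV$. Then for any finitely supported sequence $a(y)\geq 0$,
\begin{align*}
\sum_{y\in\Omega^{*}}a(y)\ll_{g}{}&\frac{1}{|\cU||\cV|}\sum_{y}a(y)+\frac{1}{|\cU|}\max_{v\neq v'\in\cV}\Big|\sum_{y}a(y)\kappa_{v}(y)\overline{\kappa}_{v'}(y)\Big|\\
&+\max_{\substack{u\neq u'\in\cU\\ v,v'\in\cV}}\Big|\sum_{y}a(y)\kappa_{u}(y)\overline{\kappa}_{u'}(y)\kappa_{v}(y)\overline{\kappa}_{v'}(y)\Big|.
\end{align*}
\end{lem}

\begin{proof}
The functions $\kappa_{p}$ are uniformly bounded. If $\eta$ is small, Lemma \ref{lem:detect} gives $|\sum_{u\in\cU}\kappa_{u}(y)|\geq|\cU|/4$ and $|\sum_{v\in\cV}\kappa_{v}(y)|\geq|\cV|/4$ for $y\in\Omega^{*}$. Hence
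\[
|\cU|^{2}|\cV|^{2}\sum_{y\in\Omega^{*}}a(y)\ll\sum_{u,u'\in\cU}\sum_{y}a(y)\kappa_{u}(y)\overline{\kappa}_{u'}(y)\Big|\sum_{v\in\cV}\kappa_{v}(y)\Big|^{2}.
\]
The terms with $u=u'$ contribute $\ll|\cU|\sum_{y}a(y)|\sum_{v}\kappa_{v}(y)|^{2}$, and expanding the square gives the first two terms of the lemma. The terms with $u\neq u'$ give the third.
\end{proof}

\section{Correlations of trace functions over polynomials of Deligne type}\label{sec:sums}

\subsection*{Notation and general forms of Theorems \ref{thm:ex1} and \ref{thm:ex2}}

\begin{notat}
In Sections \ref{sec:sums} and \ref{sec:proofs} we assume $n\geq 3$ and $e\geq 3$. Implied constants depend only on $n$, $e$, the conductors of the given sheaves, and the weight $W$ when there is one. In particular they do not depend on the coefficients of $F$. Dimensions and cohomology groups are taken over $\overline{\mathbb{F}}_{p}$. For $L\geq1$, an \emph{$L$-box} is a product of $n$ subsets of $\Fp$, each with at most $L$ elements.
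\end{notat}

\begin{thm}\label{thm:complete}
Let $F\in\Fp[X_{1},\dots,X_{n}]$ be of Deligne type and degree $e$. Let $\tau_{1},\tau_{2}$ be the balanced trace functions of admissible sheaves $\cF_{1},\cF_{2}$, and put
\[
A(\s,\kk):=p^{-n/2}\sum_{\x\in\Fp^{n}}\tau_{1}(F(\x+\s))\tau_{2}(F(\x))\psi_{p}(\kk\cdot\x).
\]
There is a function $w:\Fp^{n}\times\Fp^{n}\to\{0,\dots,n\}$ such that $A(\s,\kk)\ll p^{w(\s,\kk)/2}$ and such that, for every $L$-box $I$ and every $M$-box $J$,
\[
|\{(\s,\kk)\in I\times J:w(\s,\kk)\geq j\}|\ll
\begin{cases}
(LM)^{n-1}+L^{n}M^{n-2}&\text{if }j=1,\\
(LM)^{n-j}&\text{if }2\leq j\leq n.
\end{cases}
\]
In particular
\begin{equation}\label{eq:meansq}
\sum_{\s\in I}\sum_{\kk\in J}|A(\s,\kk)|^{2}\ll(LM)^{n}\Big(1+\frac{p}{M^{2}}\Big)+p^{n}.
\end{equation}
\end{thm}

Taking $L=M=p$ gives $\sum_{\s,\kk}|A(\s,\kk)|^{4}\ll p^{2n}$, which contains Theorem \ref{thm:ex1}.

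\begin{thm}\label{thm:incomplete}
Let $p\neq p'$ be primes in $[P,2P]$, and let $F\in\Z[X_{1},\dots,X_{n}]$ be of Deligne type and degree $e$ modulo both. Let $\tau,\tau'$ be balanced trace functions of admissible sheaves modulo $p$ and $p'$ respectively. Let $m\geq1$ be coprime to $pp'$, and let $\gamma:(\Z/m\Z)^{n}\to\mathbb{C}$ satisfy $|\gamma|\leq 1$. If $W\in C_{c}^{\infty}(\mathbb{R}^{n})$ and $\max(m,P)\leq B\leq P^{2}$, then
\[
\sum_{\x\in\Z^{n}}W(\x/B)\tau(F(\x))\tau'(F(\x))\gamma(\x)\ll B^{n/2}\big(m^{n/2}+P^{n/2}+BP^{(n-3)/2}\big).
\]
\end{thm}

The last term can be omitted when $B\ll P^{3/2}$. Theorem \ref{thm:ex2} follows by taking for $m$ the third prime, since it is trivial when $B\leq 2P$ or $P\ll1$.

\subsection*{Remarks and related works}
\begin{itemize}
\item[$(i)$] For multiplicative characters, sums of the shape $A(\s,\kk)$ are singled out at the end of the introduction of \cite{HP}. It is observed there that square-root cancellation would improve the main theorem of that paper, and that the results of Katz do not seem to cover these sums. Theorem \ref{thm:complete} does not give square-root cancellation for every $(\s,\kk)$. However, when $M\gg L$ and $LM\gg p$, the bound \eqref{eq:meansq} is as strong as if it did.
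\item[$(ii)$] The general stratification theorems of Katz and Laumon \cite{KL} and of Fouvry and Katz \cite{FK} (see also \cite{BKW}) confine a loss of $p^{j/2}$ to codimension $j$. Here we need, and obtain, codimension $2j$. In six variables there is nothing to spare.
\item[$(iii)$] The fourth moment bound says that the Gowers norm of $\tau_{\cF}\circ F$ satisfies $\|\tau_{\cF}\circ F\|_{U^{3}}^{8}\ll p^{-n}$. For trace functions of one variable, optimal bounds for Gowers norms were proved by Fouvry, Kowalski and Michel \cite{FKM13}.
\end{itemize}

\section{Proofs of Theorem \ref{thm:complete} and Theorem \ref{thm:incomplete}}\label{sec:proofs}

Theorem \ref{thm:complete} is trivial for bounded $p$, so we assume that $p$ is large in terms of $n$ and $e$. We write $\psi=\psi_{p}$, and $\mathcal{L}_{\psi}$ for the Artin--Schreier sheaf.

We will bound $A(\s,\kk)$ in two ways. The first bound holds for all $\kk$ and loses only $p^{1/2}$ unless $\s$ is special. The second holds for all $\s$ and loses nothing unless $\kk$ is special. The function $w$ will record the better of the two.

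\subsubsection*{Uniformity in $p$}
Call a subset of $\A^{N}(\overline{\mathbb{F}}_{p})$, with $N\ll1$, \emph{bounded} if it is a Boolean combination of $O(1)$ hypersurfaces of degree $O(1)$. We use two standard facts.
\begin{itemize}
\item[(B1)] A bounded subset of $\A^{n}$ of dimension at most $j$ has $O(L^{j})$ points in any $L$-box.
\item[(B2)] If $Y\subset\A^{n}\times\A^{n}$ is bounded, then so are its fibres $Y_{\s}$ and the sets $\{\s:\dim Y_{\s}\geq j\}$.
\end{itemize}
The first is the Schwartz--Zippel bound. The second is Chevalley's theorem, applied over $\Z$ to the universal family of such sets.

We also use the quantitative sheaf theory of Sawin, Forey, Fres\'an and Kowalski.

\begin{prop}[\cite{SFFK}]\label{prop:qst}
Let $\cC$ be a complex on $\A^{N}$ obtained from sheaves of bounded conductor on $\A^{1}$ by a bounded number of tensor products, pull-backs and direct images with compact support, along polynomial maps of bounded degree between affine spaces of bounded dimension. Then the stalks of $\cC$ have total dimension $O(1)$, and the sets $\{z:\mathcal{H}^{i}(\cC)_{z}\neq 0\}$ are bounded.
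\end{prop}

Indeed, $\cC$ has bounded complexity by \cite[Theorem 6.8 and \S7]{SFFK}. Repeated use of \cite[Theorem 6.23]{SFFK} then partitions $\A^{N}$ into $O(1)$ bounded connected locally closed sets on which the sheaves $\mathcal{H}^{i}(\cC)$ are lisse.

\subsubsection*{A bound for all frequencies}

\begin{lem}\label{lem:fourier}
An admissible sheaf $\cF$ has a singular point in $\A^{1}(\overline{\mathbb{F}}_{p})$. Moreover
\begin{equation}\label{eq:expand}
\tau_{\cF}(y)=-p^{-1/2}\sum_{a\in\Fp^{\times}}t_{\cG}(a)\psi(ay),
\end{equation}
where $\cG$ is lisse on $\mathbb{G}_{m}$, pure of weight $0$, geometrically irreducible and of conductor $O(1)$, and the inertia group at $0$ acts nontrivially on $\cG$.
\end{lem}

\begin{proof}
The sheaf $\cF$ is not geometrically isomorphic to any $\mathcal{L}_{\psi(ay)}$, so it is a Fourier sheaf. Let $\cG$ be its normalized Fourier transform with respect to $\overline{\psi}$. This is a geometrically irreducible middle extension of weight $0$ \cite[Chapter 8]{Kat88} and of bounded conductor \cite[Proposition 8.2]{FKM15}. Formula \eqref{eq:expand} is Fourier inversion with the term $a=0$ removed.

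The stalk $\cG_{a}$ is a twist of $H^{1}_{c}(\A^{1},\cF\otimes\mathcal{L}_{\psi(-ay)})$, and the other cohomology groups vanish. Put
\[
\nu:=\sum_{y\in\overline{\mathbb{F}}_{p}}\big(\rank\cF-\dim\cF_{y}+\Swan_{y}\cF\big).
\]
All breaks of $\cF$ at $\infty$ are less than $1$. The Grothendieck--Ogg--Shafarevich formula therefore gives $\dim\cG_{a}=\nu$ for $a\neq0$, and
\[
0\leq\dim\cG_{0}=\nu-\rank\cF+\Swan_{\infty}\cF<\nu.
\]
Since $\cG$ is a middle extension, it is lisse on $\mathbb{G}_{m}$ and ramified at $0$. Since $\nu>0$, the sheaf $\cF$ has a finite singular point.
\end{proof}

Deligne's bound \cite[Th\'eor\`eme 8.4]{Del74} gives $\sum_{\x}\psi(aF(\x)+\kk\cdot\x)\ll p^{n/2}$ for $a\neq0$. With \eqref{eq:expand} it follows that, for every $\kk\in\Fp^{n}$,
\begin{equation}\label{eq:single}
\sum_{\x\in\Fp^{n}}\tau_{\cF}(F(\x))\psi(\kk\cdot\x)\ll p^{(n+1)/2}.
\end{equation}
We now show that the second trace function in $A(\s,\kk)$ usually costs nothing more. Put
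\[
\delta(\s):=\dim\{\x\in\A^{n}:\Hess F_{e}(\x)\,\s=0\}.
\]
For $\s\neq0$ this is the dimension of the affine singular locus of the form $\s\cdot\nabla F_{e}$.

\begin{lem}\label{lem:all}
For all $\s,\kk\in\Fp^{n}$ we have $A(\s,\kk)\ll p^{\max(1,\delta(\s))/2}$.
\end{lem}

\begin{proof}
Let $\cG_{1},\cG_{2}$ be the sheaves given by Lemma \ref{lem:fourier}. Inserting \eqref{eq:expand} twice and calling $z$ the sum of the two frequencies, we get
\[
A(\s,\kk)=\frac{1}{p}\sum_{z\in\Fp}\ \sum_{a\neq 0,z}t_{\cG_{1}}(a)t_{\cG_{2}}(z-a)D_{z}(a),
\]
where
\[
D_{z}(a):=p^{-n/2}\sum_{\x\in\Fp^{n}}\psi\big(zF(\x)+a(F(\x+\s)-F(\x))+\kk\cdot\x\big).
\]

Suppose that $z\neq 0$. The polynomial inside $\psi$ has leading form $zF_{e}$ for every $a$, including $a=0$. By \cite[\S3.7]{Del80}, $(-1)^{n}D_{z}$ is the trace function of a sheaf $\mathcal{D}_{z}$ of rank $(e-1)^{n}$ that is lisse and pure of weight $0$ on the whole $a$-line. So $\mathcal{E}:=[a\mapsto z-a]^{*}\cG_{2}\otimes\mathcal{D}_{z}$ is lisse at $a=0$.

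If $H^{2}_{c}(\A^{1}\setminus\{0,z\},\cG_{1}\otimes\mathcal{E})$ were nonzero, the irreducible sheaf $\cG_{1}^{\vee}$ would geometrically be a quotient of $\mathcal{E}$. It would then be unramified at $0$, contrary to Lemma \ref{lem:fourier}. Thus this group vanishes, and $H^{1}_{c}$ has bounded dimension by Proposition \ref{prop:qst}. By \cite{Del80} the sum over $a$ is $O(p^{1/2})$. The terms with $z\neq0$ therefore contribute $O(p^{1/2})$ to $A(\s,\kk)$.

Suppose that $z=0$. It suffices to show that $D_{0}(a)\ll p^{\delta(\s)/2}$ for $a\neq0$. For $\s=0$ this is the trivial bound. For $\s\neq0$ the form $\s\cdot\nabla F_{e}$ is nonzero, because its gradient at $\s$ is $(e-1)\nabla F_{e}(\s)$. So the polynomial inside $\psi$ has degree $e-1\geq 2$ and leading form $a\,\s\cdot\nabla F_{e}$. For such a polynomial the complete sum is $O(p^{(n+\delta)/2})$, where $\delta$ is the dimension of the affine singular locus of the leading form (\cite{Kat99}, \cite[Lemma 7]{BHB}).
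\end{proof}

The next lemma is well known; compare \cite[Lemma 1]{BHB}.

\begin{lem}\label{lem:delta}
The set $\{\s:\delta(\s)\geq j\}$ is bounded and has dimension at most $n-j$.
\end{lem}

\begin{proof}
We have $\Hess F_{e}(\x)\,\x=(e-1)\nabla F_{e}(\x)$. So the cone $\{(\s,\x):\Hess F_{e}(\x)\,\s=0\}$ meets the linear space $\s=\x$ only at the origin, and hence has dimension at most $n$. Now project to $\s$ and use (B2).
\end{proof}

\subsubsection*{A bound for all shifts}
Consider the sheaf
\[
\cN:=[(\s,\x)\mapsto F(\x+\s)]^{*}\cF_{1}\otimes[(\s,\x)\mapsto F(\x)]^{*}\cF_{2}
\]
on $\A^{2n}$, which is mixed of weights $\leq0$. Let $\FT$ be the Fourier--Deligne transform in the variable $\x$, with $\s$ as a parameter. It is an equivalence of derived categories, it is exact for the perverse $t$-structure, and it commutes with base change in $\s$ (\cite{KL}, \cite[\S\S1.2--1.3]{Lau}). Define $\cC$ by $\cC[3n]:=\FT(\cN[2n])$. Its stalks are
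\[
\mathcal{H}^{i}(\cC)_{(\s,\kk)}=H^{i}_{c}(\A^{n},\cN_{\s}\otimes\mathcal{L}_{\psi(\kk\cdot\x)}),
\]
where $\cN_{\s}$ is the restriction of $\cN$ to $\{\s\}\times\A^{n}$. For $1\leq j\leq n$ put
\[
Y_{j}:=\{(\s,\kk):\kk=0,\text{ or }\mathcal{H}^{i}(\cC)_{(\s,\kk)}\neq0\text{ for some }i\geq n+j\}.
\]
These sets decrease with $j$, and they are bounded by Proposition \ref{prop:qst}.

\begin{lem}\label{lem:strata}
Let $1\leq j\leq n$. Then $A(\s,\kk)\ll p^{(j-1)/2}$ for $(\s,\kk)\notin Y_{j}$. For every $\s$, the fibre $(Y_{j})_{\s}$ has dimension at most $n-j$.
\end{lem}

\begin{proof}
Let $(\s,\kk)\notin Y_{j}$, so that $\kk\neq0$. By \eqref{eq:single} and the bound $\mu_{\cF_{i}}\ll p^{-1/2}$, replacing $\tau_{1},\tau_{2}$ by $t_{\cF_{1}},t_{\cF_{2}}$ changes $A(\s,\kk)$ by $O(1)$. The first claim now follows from the trace formula, \cite{Del80} and Proposition \ref{prop:qst}.

Since $\cN_{\s}$ is a sheaf on $\A^{n}$, the complex $\cN_{\s}[n]$ lies in ${}^{\mathrm{p}}D^{\leq0}$. So does its Fourier transform $\cC_{\s}[2n]$. This says that $\mathcal{H}^{i}(\cC_{\s})$ has support of dimension at most $2n-i$, which is the second claim.
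\end{proof}

\subsubsection*{The first stratum has codimension two}
Lemmas \ref{lem:all} and \ref{lem:strata} still allow a loss of $p^{1/2}$ along a hypersurface in $\A^{2n}$. That would cost one variable in Theorem \ref{thm:main}. We rule it out.

\begin{prop}\label{prop:codim}
We have $\dim Y_{1}\leq 2n-2$.
\end{prop}

We begin with a transversality statement. The form $F_{e}$ is nonsingular and $n\geq3$, so $F_{e}$ is absolutely irreducible, and hence so is $F-y$ for every $y\in\overline{\mathbb{F}}_{p}$. Let $X_{y}$ be the smooth locus of $V(F-y)$.

\begin{lem}\label{lem:dominant}
For all $y_{1},y_{2}\in\overline{\mathbb{F}}_{p}$ the morphism
\[
\Theta:X_{y_{1}}\times X_{y_{2}}\times\A^{2}\to\A^{2n},\qquad(\x_{1},\x_{2},a,b)\mapsto\big(\x_{1}-\x_{2},\ a\nabla F(\x_{1})+b\nabla F(\x_{2})\big)
\]
is dominant and generically finite. At a general point of its source, $\nabla F(\x_{1})$ and $\nabla F(\x_{2})$ are linearly independent.
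\end{lem}

\begin{proof}
The source is smooth and irreducible of dimension $2n$. Put $\g_{i}=\nabla F(\x_{i})$ and $H=\Hess F(\x_{1})$. A tangent vector at $(\x_{1},\x_{2},1,0)$ is a tuple $(\vv_{1},\vv_{2},\alpha,\beta)$ with $\g_{i}\cdot\vv_{i}=0$, and $d\Theta$ sends it to $(\vv_{1}-\vv_{2},H\vv_{1}+\alpha\g_{1}+\beta\g_{2})$. So both claims follow once we know that
\[
R_{F}(\x_{1},\x_{2}):=\det\begin{pmatrix}H&\g_{1}&\g_{2}\\ \g_{1}^{t}&0&0\\ \g_{2}^{t}&0&0\end{pmatrix}
\]
does not vanish identically on $X_{y_{1}}\times X_{y_{2}}$.

The polynomial $R_{F}$ has bidegree at most $\big((n-2)(e-2)+2(e-1),\,2(e-1)\big)$, and its part of that bidegree is $R_{F_{e}}$. The projective closure of $X_{y_{i}}$ meets the hyperplane at infinity in $V(F_{e})$. After bihomogenizing, it is therefore enough to find $\x_{1},\x_{2}$ with $F_{e}(\x_{1})=F_{e}(\x_{2})=0$ and $R_{F_{e}}(\x_{1},\x_{2})\neq0$. So we may assume that $F=F_{e}$ and $y_{1}=y_{2}=0$. Euler's identity then gives
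\[
H\x_{1}=(e-1)\g_{1},\qquad\x_{1}\cdot\g_{1}=0.
\]

We can choose $\x_{1}\neq0$ with $H$ invertible. In characteristic $0$, the Gauss map of the smooth projective hypersurface $V(F)$ is finite, hence immersive at a general point $\x_{1}$. A vector $\vv$ with $H\vv=0$ satisfies $\g_{1}\cdot\vv=0$ and is killed by the differential of the Gauss map. It is thus a multiple of $\x_{1}$, and it vanishes because $H\x_{1}\neq0$. For fixed $n$ and $e$, the existence of such a point for every nonsingular form is a first-order statement, so it also holds in all large characteristics.

Now $\g_{1}^{t}H^{-1}\g_{1}=0$ and $\g_{2}^{t}H^{-1}\g_{1}=(\x_{1}\cdot\g_{2})/(e-1)$. Taking the Schur complement of $H$, we find
\[
R_{F}(\x_{1},\x_{2})=-\frac{\det H}{(e-1)^{2}}\big(\x_{1}\cdot\nabla F(\x_{2})\big)^{2}.
\]
The form $\x_{1}\cdot\nabla F$ is nonzero and has degree $e-1$, so it is not divisible by the irreducible form $F$. This provides $\x_{2}$.
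\end{proof}

We need the following properties of the characteristic cycle $CC$ of a perverse sheaf on a smooth variety. They are due to Beilinson \cite{Bei} and Saito \cite[\S5]{Sai1}, \cite{Sai2}; see \cite{UYZ} for $\ell$-adic coefficients.
\begin{itemize}
\item[(C1)] $CC$ is an effective cycle in the cotangent bundle. It is compatible with external products and with shifted smooth pull-back.
\item[(C2)] If $\cF$ is a nonzero middle extension on a curve, the support of $CC(\cF[1])$ is the union of the zero section and the cotangent lines at the singular points of $\cF$.
\item[(C3)] A function $\pi$ is locally acyclic where the section $d\pi$ avoids the support of $CC$. At an isolated point of their intersection, the total dimension of the vanishing cycles is, up to sign, the intersection multiplicity (the Milnor formula). In particular the vanishing cycles at such a point are nonzero.
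\end{itemize}
The argument below uses them to show that a Fourier transform has full support. In characteristic zero, the link between the two notions is familiar from Brylinski's work \cite{Bry}.

\begin{proof}[Proof of Proposition \ref{prop:codim}]
We work over $\overline{\mathbb{F}}_{p}$. By Lemma \ref{lem:strata} we have $\dim Y_{1}\leq2n-1$ and $\dim Y_{2}\leq 2n-2$. If the proposition fails, there is thus an irreducible hypersurface $i:Z\hookrightarrow\A^{2n}$ such that $\mathcal{H}^{n+1}(\cC)$ is nonzero at the generic point of $Z$.

\emph{Step 1: a simple quotient.} The complex $i^{*}\cC[3n]$ lies in ${}^{\mathrm{p}}D^{\leq0}(Z)$. At the generic point of $Z$ it has nonzero cohomology in degree $1-2n=-\dim Z$. Hence its zeroth perverse cohomology sheaf is nonzero and has a simple quotient $\mathcal{Q}$. Adjunction gives a nonzero morphism $\cC[3n]\to i_{*}\mathcal{Q}$. Applying $\FT^{-1}$, we obtain a simple perverse sheaf $\cP$ on $\A^{2n}$ and a nonzero morphism
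\[
\cN[2n]\to\cP,\qquad\text{with }\FT(\cP)=i_{*}\mathcal{Q}.
\]

\emph{Step 2: identifying $\cP$.} The restriction of $\cN[2n]$ to any proper closed subset lies in ${}^{\mathrm{p}}D^{\leq-1}$, so it has no nonzero morphism to a perverse sheaf. Therefore $\cP$ has full support.

Let $U$ be the open set of $(\s,\x)$ such that $\nabla F(\x+\s)\neq0$ and $\nabla F(\x)\neq0$. The map $U\to\A^{2}$, $(\s,\x)\mapsto(F(\x+\s),F(\x))$, is smooth and surjective, and its fibres $X_{y_{1}}\times X_{y_{2}}$ are irreducible. Since $\cF_{1}[1]\boxtimes\cF_{2}[1]$ is a simple perverse sheaf, so is $\cN[2n]|_{U}$ \cite[4.2.6.2]{BBD}. The morphism ${}^{\mathrm{p}}\mathcal{H}^{0}(\cN[2n])\to\cP$ is surjective and $\cP|_{U}\neq0$. It follows that
\begin{equation}\label{eq:PN}
\cP|_{U}\cong\cN[2n]|_{U}.
\end{equation}

\emph{Step 3: a projection with lisse direct image.} By Lemma \ref{lem:fourier} we can choose finite singular points $y_{1}$ of $\cF_{1}$ and $y_{2}$ of $\cF_{2}$. By Lemma \ref{lem:dominant}, a general point $(\x_{1},\x_{2},a,b)$ of the source of $\Theta$ has these properties:
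\begin{itemize}
\item $ab\neq0$, and $\nabla F(\x_{1}),\nabla F(\x_{2})$ are independent;
\item its image $(\s,\kk)$ is not in $Z$, and $\Theta^{-1}(\s,\kk)$ is finite.
\end{itemize}
Fix such a point. Let $\cP_{\s}$ be the restriction of $\cP$ to $\{\s\}\times\A^{n}$, let $\pi(\x):=\kk\cdot\x$, and put $\mathcal{M}:=R\pi_{!}\cP_{\s}$.

Up to a shift, the Fourier transform of $\mathcal{M}$ on $\A^{1}$ is the pull-back of $i_{*}\mathcal{Q}$ under $\lambda\mapsto(\s,\lambda\kk)$. This line is not contained in $Z$, so the transform has finite support. By Fourier inversion $\mathcal{M}$ is a sum of shifted Artin--Schreier sheaves. In particular its cohomology sheaves are lisse on $\A^{1}$.

\emph{Step 4: a vanishing cycle.} The map $\Phi(\x):=(F(\x+\s),F(\x))$ is smooth near $\x_{2}$. By \eqref{eq:PN}, the complex $\cP_{\s}$ is there a shift of $\Phi^{*}(\cF_{1}\boxtimes\cF_{2})$. By (C1) and (C2), near $\x_{2}$ the support of its characteristic cycle is the union of the zero section and the conormal bundles of
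\[
S_{1}:=\{F(\x+\s)=y_{1}\},\qquad S_{2}:=\{F(\x)=y_{2}\},\qquad S_{1}\cap S_{2}.
\]
We have $d\pi=\kk=a\nabla F(\x_{1})+b\nabla F(\x_{2})$ with $ab\neq0$. So at $\x_{2}$ the section $d\pi$ meets the conormal bundle of $S_{1}\cap S_{2}$, and none of the other three components. Every nearby point at which it meets that bundle gives a point of the finite set $\Theta^{-1}(\s,\kk)$. Hence $\x_{2}$ is an isolated point of intersection. By (C3), $\x_{2}$ is an isolated point of the support of the vanishing cycles of $\cP_{\s}$ with respect to $\pi$.

Finally, extend $\pi$ to a proper morphism to $\A^{1}$, and extend $\cP_{\s}$ by zero. By proper base change, the vanishing cycles of $\mathcal{M}$ at $\pi(\x_{2})$ are the cohomology of the fibre with coefficients in the complex of vanishing cycles. The nonzero stalk at the isolated point $\x_{2}$ is a direct summand of this cohomology, whatever happens at infinity. So $\mathcal{M}$ is not lisse at $\pi(\x_{2})$, which contradicts Step 3.
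\end{proof}

\subsubsection*{End of the proof of Theorem \ref{thm:complete}}
Let $w_{0}(\s,\kk)$ be the largest $j\leq n$ such that $(\s,\kk)\in Y_{j}$, or $0$ if there is none. Put
\[
w(\s,\kk):=\min\big\{w_{0}(\s,\kk),\ \max(1,\delta(\s))\big\}.
\]
Lemmas \ref{lem:all} and \ref{lem:strata}, together with the trivial bound $A\ll p^{n/2}$, give $A\ll p^{w/2}$.

Let $j\geq2$. If $w(\s,\kk)\geq j$, then $\delta(\s)\geq j$ and $\kk\in(Y_{j})_{\s}$. By (B1) and Lemma \ref{lem:delta} there are $O(L^{n-j})$ such $\s\in I$. For each of them, by (B1) and Lemma \ref{lem:strata}, there are $O(M^{n-j})$ such $\kk\in J$.

Let $j=1$. If $w(\s,\kk)\geq1$, then $(\s,\kk)\in Y_{1}$. All fibres $(Y_{1})_{\s}$ have dimension at most $n-1$. By Proposition \ref{prop:codim} and (B2), those of dimension $n-1$ lie over a bounded set of dimension at most $n-1$. They contribute $O(L^{n-1}M^{n-1})$ points, and the other fibres contribute $O(L^{n}M^{n-2})$.

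Summing over the values of $w$ gives
\[
\sum_{\s\in I}\sum_{\kk\in J}|A(\s,\kk)|^{2}\ll pL^{n}M^{n-2}+\sum_{j=0}^{n}p^{j}(LM)^{n-j},
\]
and \eqref{eq:meansq} follows.\qed

\subsection*{Proof of Theorem \ref{thm:incomplete}}
Call the sum $\Sigma$, and put
\[
K(\x):=\tau(F(\x))\tau'(F(\x)),\qquad q:=pp',\qquad L:=\Big\lfloor\frac{B}{\max(m,P)}\Big\rfloor,\qquad M:=\Big\lceil\frac{P^{2}}{B}\Big\rceil.
\]
The hypotheses give $1\leq L,M\leq\min(p,p')$ and $M\asymp q/B$. Since $\gamma$ has period $m$,
\[
L^{n}\Sigma=\sum_{\x\in\Z^{n}}\gamma(\x)\sum_{\h\in\{1,\dots,L\}^{n}}W\Big(\frac{\x+m\h}{B}\Big)K(\x+m\h).
\]
As $mL\leq B$, only $O(B^{n})$ values of $\x$ contribute. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:vdc}
|\Sigma|^{2}\ll\frac{B^{n}}{L^{n}}\sum_{|\h|_{\infty}<L}|\Sigma_{\h}|,\qquad\Sigma_{\h}:=\sum_{\x\in\Z^{n}}W_{\h}(\x/B)K(\x+m\h)\overline{K}(\x),
\end{equation}
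where $W_{\h}(\mathbf{z}):=W(\mathbf{z}+m\h/B)\overline{W}(\mathbf{z})$. Uniformly in $\h$ we have $\widehat{W}_{\h}(\mathbf{z})\ll(1+|\mathbf{z}|)^{-n-1}$.

Let $A_{p}$ and $A_{p'}$ be the sums of Theorem \ref{thm:complete} for the pairs $(\tau,\overline{\tau})$ and $(\tau',\overline{\tau'})$. Poisson summation modulo $q$ and the Chinese remainder theorem give
\[
\Sigma_{\h}=\frac{B^{n}}{q^{n/2}}\sum_{\kk\in\Z^{n}}\widehat{W}_{\h}\Big(\frac{B\kk}{q}\Big)A_{p}(m\h,\overline{p'}\kk)\,A_{p'}(m\h,\overline{p}\kk),
\]
where $\overline{p'}$ is the inverse of $p'$ modulo $p$ and $\overline{p}$ is the inverse of $p$ modulo $p'$.

Split $\Z^{n}$ into the cubes $M\mathbf{j}+[0,M)^{n}$ with $\mathbf{j}\in\Z^{n}$. On such a cube the weight is $O((1+|\mathbf{j}|)^{-n-1})$. Modulo $p$, the vectors $\overline{p'}\kk$ run once through an $M$-box, and the vectors $m\h$ run at most $2^{n}$ times through a $2L$-box. The same holds modulo $p'$. Applying Cauchy--Schwarz and \eqref{eq:meansq} on each cube, we obtain
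\[
\sum_{|\h|_{\infty}<L}|\Sigma_{\h}|\ll\frac{B^{n}}{P^{n}}\Big((LM)^{n}\Big(1+\frac{P}{M^{2}}\Big)+P^{n}\Big).
\]
By \eqref{eq:vdc},
\[
|\Sigma|^{2}\ll B^{2n}\Big(\frac{M^{n}}{P^{n}}\Big(1+\frac{P}{M^{2}}\Big)+\frac{1}{L^{n}}\Big)\ll B^{n}\big(P^{n}+B^{2}P^{n-3}+m^{n}\big),
\]
which is the theorem.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\Omega\subset\Z$ be thin, for instance $\Omega=f(\Z)$. We count the $\x\in\Z^{n}\cap[-B,B]^{n}$ with $F(\x)\in\Omega$. Implied constants may now depend on $\Omega$ and $F$, and we may assume that $B$ is large.

\subsubsection*{Quadratic polynomials}
Let $e=2$. Completing squares, we find an injective affine map $\x\mapsto\mathbf{z}$ from $\Z^{n}$ to itself, and nonzero integers $c_{0},\dots,c_{4}$, such that
\[
c_{0}F(\x)=c_{1}z_{1}^{2}+\dots+c_{4}z_{4}^{2}+G(z_{5},\dots,z_{n})
\]
for some polynomial $G$. Here $|\mathbf{z}|_{\infty}\leq CB$ with $C\ll1$. Fix $z_{5},\dots,z_{n}$ and the value of $F$. By orthogonality and H\"older's inequality, the number of $(z_{1},\dots,z_{4})$ is at most
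\[
\int_{0}^{1}\Big|\sum_{|z|\leq CB}\exp(2\pi i\alpha z^{2})\Big|^{4}d\alpha\ll B^{2}\log B.
\]
The set $\Omega$ has $O(B)$ elements of size $O(B^{2})$. This is clear for $f(\Z)$, and is shown in \cite[\S9.7]{Ser} in general. The total is $O(B^{n-1}\log B)$. From now on $e\geq3$.

\subsubsection*{Reduction to a nonsingular leading form}
By Bertini's theorem, $F_{e}$ is nonsingular on some $r$-dimensional subspace of $\Q^{n}$. A change of variables in $\mathrm{GL}_{n}(\Z)$ alters $B$ by a bounded factor, so we may assume that this subspace is $X_{r+1}=\dots=X_{n}=0$. Fixing $x_{r+1},\dots,x_{n}$ in $O(B^{n-r})$ ways, we obtain polynomials in $r$ variables. They all have the same nonsingular leading form, and their values on $[-2B,2B]^{r}$ are $O(B^{e})$.

We may therefore assume that $r=n\geq6$, provided that we use only these two properties of $F$. In particular $F$ is of Deligne type and degree $e$ modulo every large prime. Choose $W\in C_{c}^{\infty}(\mathbb{R}^{n})$ nonnegative, supported in $[-2,2]^{n}$ and equal to $1$ on $[-1,1]^{n}$. Put
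\[
a(y):=\sum_{\x\in\Z^{n},\ F(\x)=y}W(\x/B).
\]
We have to bound $\sum_{y\in\Omega}a(y)$.

\begin{lem}\label{lem:single}
For every $y\in\Z$ we have $a(y)\ll B^{n-3/2}$.
\end{lem}

\begin{proof}
Take a prime $p\asymp B^{3/2}$. Then
\[
a(y)\leq\frac{1}{p}\sum_{b\in\Fp}\sum_{\x\in\Z^{n}}W(\x/B)\psi_{p}\big(b(F(\x)-y)\big)\ll\frac{B^{n}}{p}+p^{n/2},
\]
where the terms $b\neq0$ are estimated by Poisson summation and Deligne's bound. Since $n\geq6$, we have $3n/4\leq n-3/2$.
\end{proof}

As $3n/(2n+6)<3/2$, finitely many values of $y$ can be discarded. So we may assume that $\Omega=\Omega_{g}$ with $g$ as in Section \ref{sec:sieve}, and we need only count those $y$ with $\Delta(y)\neq0$.

\subsubsection*{Applying the sieve}
Put
\[
V:=B^{\frac{n}{2n+6}},\qquad P:=V^{2},\qquad\cV:=\Pi_{g}\cap[V,2V],\qquad\cU:=\Pi_{g}\cap[P,2P].
\]
Then $|\cV|\gg V/\log B$ and $|\cU|\gg P/\log B$, and the two sets are disjoint. The hypothesis $n\geq6$ gives $1/3\leq n/(2n+6)<1/2$, so that
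\begin{equation}\label{eq:ranges}
4P\leq B\leq P^{3/2}.
\end{equation}
If $a(y)\neq0$ and $\Delta(y)\neq0$, then $|\Delta(y)|\leq B^{O(1)}$, and so $\Delta(y)$ has only $O(1)$ prime factors in $\cU\cup\cV$. Every such $y\in\Omega_{g}$ thus lies in the set $\Omega^{*}$ of Lemma \ref{lem:sieve}. We estimate the three terms of that lemma in turn.

Since $\sum_{y}a(y)\ll B^{n}$, the first term is $O(B^{n}V^{-3}(\log B)^{2})$.

For the second term, let $v\neq v'$ be in $\cV$. Poisson summation modulo $vv'\leq B$, the Chinese remainder theorem and \eqref{eq:single} give
\[
\sum_{y}a(y)\kappa_{v}(y)\overline{\kappa}_{v'}(y)\ll\Big(\frac{B}{vv'}\Big)^{n}(vv')^{\frac{n+1}{2}}\sum_{\kk\in\Z^{n}}\Big|\widehat{W}\Big(\frac{B\kk}{vv'}\Big)\Big|\ll B^{n}V^{1-n}\leq B^{n}V^{-3}.
\]

For the third term, expand $\kappa_{u}$ and $\overline{\kappa}_{u'}$ into balanced trace functions by Lemma \ref{lem:detect}. Apply Theorem \ref{thm:incomplete} with $p=u$, $p'=u'$ and $m=vv'\leq4P$, taking for $\gamma(\x)$ a constant multiple of $\kappa_{v}(F(\x))\overline{\kappa}_{v'}(F(\x))$. By \eqref{eq:ranges} the hypotheses hold and $BP^{(n-3)/2}\leq P^{n/2}$. The third term is therefore
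\[
\ll B^{n/2}P^{n/2}=B^{n/2}V^{n}=B^{n}V^{-3}.
\]

Adding up, we obtain
\[
\sum_{y\in\Omega}a(y)\ll B^{n}V^{-3}(\log B)^{2}=B^{\,n-\frac{3n}{2n+6}}(\log B)^{2}.
\]
Since $3n/(2n+6)\geq1$ for $n\geq6$, this proves Theorem \ref{thm:main}.\qed

\begin{oss}\label{oss:five}
For $r=5$ and $e\geq3$, take instead $V=B^{7/22}$ and $P=B^{13/22}$, and replace Lemma \ref{lem:single} by the trivial bound. The same proof gives $N(f,F,B)\ll B^{n-10/11}(\log B)^{2}$.

To save a full power of $B$, the sieve needs moduli of size about $B^{2}$. For these, Theorem \ref{thm:ex2} saves $B^{n/6}$, which explains the number six. Reaching five variables by estimating each sum separately would require the exponent $3/20$ in place of the Weyl exponent $1/6$.
\end{oss}

\begin{thebibliography}{99}
\small

\bibitem{Bei} A. Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016).

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

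\bibitem{Bon} D. Bonolis, \emph{A polynomial sieve and sums of Deligne type}, Int. Math. Res. Not. (2021).

\bibitem{BKW} D. Bonolis, E. Kowalski, K. Woo, \emph{Stratification theorems for exponential sums in families}, arXiv:2506.18299.

\bibitem{BP} D. Bonolis, L. B. Pierce, \emph{Application of a polynomial sieve: beyond separation of variables}, arXiv:2209.02494.

\bibitem{BPW} D. Bonolis, L. B. Pierce, K. Woo, \emph{Counting integral points in thin sets of type II: singularities, sieves, and stratification}, arXiv:2505.11226.

\bibitem{BPWs} D. Bonolis, L. B. Pierce, K. Woo, \emph{Counting points in thin sets: a survey}, arXiv:2603.23334.

\bibitem{BHB} T. D. Browning, D. R. Heath-Brown, \emph{Rational points on quartic hypersurfaces}, J. Reine Angew. Math. 629 (2009).

\bibitem{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).

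\bibitem{BCSSV} T. Buggenhout, R. Cluckers, P. Salberger, T. Santens, F. Vermeulen, \emph{Serre's question on thin sets in projective space}, arXiv:2506.13471.

\bibitem{Del74} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974).

\bibitem{Del80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).

\bibitem{DW} Y. Diao, L. Wurzinger, \emph{Forms and polynomial covers in many variables}, arXiv:2611.33114.

\bibitem{FK} \'E. Fouvry, N. M. Katz, \emph{A general stratification theorem for exponential sums, and applications}, J. Reine Angew. Math. 540 (2001).

\bibitem{FKM13} \'E. Fouvry, E. Kowalski, Ph. Michel, \emph{An inverse theorem for Gowers norms of trace functions over $\mathbf{F}_{p}$}, Math. Proc. Cambridge Philos. Soc. 155 (2013).

\bibitem{FKM14} \'E. Fouvry, E. Kowalski, Ph. Michel, \emph{Algebraic trace functions over the primes}, Duke Math. J. 163 (2014).

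\bibitem{FKM15} \'E. Fouvry, E. Kowalski, Ph. Michel, \emph{Algebraic twists of modular forms and Hecke orbits}, Geom. Funct. Anal. 25 (2015).

\bibitem{HP} D. R. Heath-Brown, L. B. Pierce, \emph{Counting rational points on smooth cyclic covers}, J. Number Theory 132 (2012); arXiv:1109.1455.

\bibitem{Kat88} N. M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of Math. Studies 116, 1988.

\bibitem{Kat99} N. M. Katz, \emph{Estimates for ``singular'' exponential sums}, Int. Math. Res. Not. (1999).

\bibitem{Kat05} N. M. Katz, \emph{Moments, monodromy, and perversity}, Ann. of Math. Studies 159, 2005.

\bibitem{KL} N. M. Katz, G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).

\bibitem{Lau} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

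\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, December 2026.

\bibitem{Pie} L. B. Pierce, \emph{A bound for the 3-part of class numbers of quadratic fields by means of the square sieve}, Forum Math. 18 (2006).

\bibitem{Sai1} T. Saito, \emph{The characteristic cycle and the singular support of a constructible sheaf}, Invent. Math. 207 (2017).

\bibitem{Sai2} T. Saito, \emph{Characteristic cycle of the external product of constructible sheaves}, Manuscripta Math. 154 (2017).

\bibitem{SFFK} W. Sawin, A. Forey, J. Fres\'an, E. Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. 36 (2023).

\bibitem{Ser} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd edition, Vieweg, 1997.

\bibitem{UYZ} N. Umezaki, E. Yang, Y. Zhao, \emph{Characteristic class and the $\varepsilon$-factor of an \'etale sheaf}, Trans. Amer. Math. Soc. 373 (2020).

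\end{thebibliography}

\end{document}
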